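# Optimal target search by microwave quantum illumination with a digitally controlled receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum illumination uses entangled signal–idler pairs to detect a weak reflector in bright thermal noise. Its well-known 6 dB advantage concerns a fixed number of hypotheses, whereas a radar must search many range–Doppler cells, with an unknown return phase and few false alarms. In this work we determine the optimal probability of detecting and locating a target, over all probes and all receivers, in the limit of bright noise and large time–bandwidth product. It is the probability that a Poisson number of echo photons reaches an integer threshold, which rises in steps with the size of the search. Two echo photons are necessary and sufficient for a fixed range–Doppler window. The optimum is attained by digitizing the return and using the record to steer a threshold measurement of the idler. We also prove that a radar without idler storage, even with a nonclassical probe, needs an energy that grows logarithmically with the size of the search. The advantage is therefore unbounded. For range search it remains so at any nonzero idler efficiency, with a receiver made of one phase mask and one photon counter. All bounds are explicit at finite size.

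---

Entanglement improves many optical measurements [1], but its benefits are usually lost in the thermal background of a room-temperature microwave channel. Quantum illumination (QI) is an exception [2,3]. The transmitter radiates the signal half of a two-mode squeezed vacuum (TMSV) and keeps the idler. For a binary decision with equally weighted errors, the error exponent exceeds that of coherent light by 6 dB, and no probe does better [4].

Barzanjeh *et al.* [5] brought this idea to a free-space microwave link with a digital version of the phase-conjugate receiver [6]. Recording both beams avoids idler storage and beats a symmetric noise radar, but not coherent light with homodyne detection. By simulating perfect idler photon detection they inferred a gain of about 1 dB over that benchmark. A 20% gain in error exponent was later measured with a stored idler [7]. In theory, heterodyning the return and processing the idler conditionally gives 3 dB with homodyne detection [8] and 6 dB with photon counting [9]. The latter approach tolerates an unknown phase [10], while identical mode-by-mode measurements lose their advantage in that case [11].

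Less is known when the target must also be located. Zhuang [12] found a 6 dB exponent advantage for a fixed number of range bins, leaving the optimality of the TMSV as an expectation, and range accuracy was treated in Ref. [13]. Liao and Zhuang [14] reached that exponent at vanishing brightness. Their receiver has an error floor at finite brightness, where they left the optimal measurement open. The simpler receiver of Jeon *et al.* [15] has an advantage that vanishes as the number of bins grows. Larger gains are suggested by the asymmetric error exponent [16] and by the entanglement-assisted capacity per photon [12,17], both of which diverge at low brightness. These rates do not give the optimal success probability at a fixed energy.

In this work we obtain that probability. We analyze a receiver that tests all cells with one idler, prove a matching bound for every probe and receiver, and bound every scheme that does not store its idler. The conversion of correlation into displacement is due to Ref. [9], and its combination with threshold counting to Ref. [10]. The matching bound, the resulting law at finite brightness, the treatment of overlapping echoes, the phase-mask receiver and the storage-free bound are our contributions. The work is theoretical, and proofs are given in the Supplementary Information.

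The transmitter radiates $M$ modes $\hat{\mathbf a}_S$ in one dwell, with total mean photon number at most $N=MN_S$. It may keep any idler. Without a target ($H_0$), every return mode is thermal with occupation $N_B$. With a target in cell $d\in\{1,\dots,K\}$ ($H_d$), the return is

$$
\hat{\mathbf a}_R=\sqrt\eta\,e^{i\phi}\,W_d\,\hat{\mathbf a}_S+\hat{\mathbf a}_{\rm noise}. \tag{1}
$$

Here $\eta$ is the round-trip reflectivity, $\phi$ is an unknown phase, and $W_d$ is an isometry describing the delay and Doppler shift. The noise is thermal and normalized so that a vacuum probe gives the same return as $H_0$. There is thus no passive signature, and all schemes are compared at equal radiated energy. We treat two geometries:

- *Overlapping echoes.* The $W_d$ are $M\times M$ unitaries with ${\rm Tr}\,W_{d'}^\dagger W_d=0$ for $d'\ne d$. This includes any subset of the $M^2$ cyclic delay–Doppler shifts.
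- *Separated echoes.* The $W_d$ have orthogonal ranges, as in Refs. [12,14,15].

The receiver reports either one cell or no target. Its false-alarm probability $P_F$ under $H_0$ may not exceed $\alpha\in(0,1]$. Its detection probability $P_D$ is the probability of reporting the correct cell, minimized over $d$ and $\phi$. Ordinary detection is the case $K=1$, and pure ranging is the case $\alpha=1$. We assume $\eta<N_B$ and define

$$
t=\frac{\eta}{N_B},\qquad E=tN,\qquad \Lambda=tM,\qquad
G_k(x)=1-e^{-x}\sum_{j<k}\frac{x^j}{j!}. \tag{2}
$$

The quantity $E$ is the signal-to-noise ratio (SNR) of the dwell, and $N_S=E/\Lambda$. The function $G_k(x)$ is the probability that a Poisson variable of mean $x$ is at least $k$. A bar over a function denotes its least concave majorant on $[0,\infty)$.

Our transmitter sends a TMSV with $N_S\le1$. The return is heterodyned and digitized, giving a complex vector $y$. The idler passes through a memory of efficiency $\tau$ that adds $\nu_0$ thermal photons per mode. We consider two ways of reading it out, neither of which uses $\phi$ or $\eta$.

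The *sequential receiver* assigns to cell $d$ the idler mode

$$
\hat c_d=\frac{(W_d^\dagger y)^T\hat{\mathbf a}_I}{|W_d^\dagger y|}.
$$

For $d=1,2,\dots$ it asks, by a two-outcome projective measurement, whether $\hat c_d$ holds at least $k$ photons. It reports the first cell for which the answer is yes. Sequential nondestructive tests were suggested for ranging in Ref. [12] and are known from optical decoding [18].

The *phase-mask receiver* applies to a search over $K\le M$ cyclic delays. It multiplies the idler at frequency $j$ by the recorded phase $y_j/|y_j|$ and sends the result to one time-resolving photon counter. It reports the first of the $K$ time bins that holds at least $k$ counts.

For every integer $k\ge1$, both receivers satisfy

$$
P_F\le Kn_I^k,\qquad
P_D\ge G_k(\mu E_I)-\frac{E_I}{\sqrt M}-2\sqrt{Kf}, \tag{3}
$$

where

$$
n_I=\tau N_S+\nu_0,\qquad
E_I=\frac{\tau\eta N}{(N_B+1)(1+\nu_0)},\qquad
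f=n_I^k\,(1+14\sqrt t)^{2k}.
$$

The efficiency is $\mu=1$ for the sequential receiver and $\mu=\pi/4$ for the phase mask. The echo appears as a Poisson number of photons in a single mode. A wrong cell contains only the faint idler background and imitates $k$ photons with probability at most $f$.

Our second result limits all other schemes. Take any probe with mean photon number at most $N$, entangled in any way across modes and with a perfectly stored idler. Take any joint measurement with $P_F\le\alpha$. Then, for every integer $k\ge1$,

$$
P_D\le \overline G_k(E)+\frac{2\alpha}{K}\sum_{j<k}\frac{\widetilde\Lambda^{\,j}}{j!}
+\frac{2k^2}{\Lambda}+\frac{2}{M^{1/3}}+t, \tag{4}
$$

with $\widetilde\Lambda=t(M+k)(1+M^{-1/3})$. In words, one echo photon can narrow the search by a factor of about $\Lambda$ and no more.

Equations (3) and (4) meet. Fix $E>0$ and $k\ge1$, and let $N_B\to\infty$ while the other parameters vary so that

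$$
\Lambda^{k-1}\ll \frac K\alpha\ll\Lambda^{k}, \tag{5}
$$

where $\ll$ means that the ratio tends to zero. In either geometry, the optimum over all probes and receivers obeys

$$
\boxed{\;P_D^{\rm opt}\longrightarrow\overline G_k(E).\;} \tag{6}
$$

It is attained by the TMSV and the sequential receiver with an ideal memory. The majorant differs from $G_k$ only at small $E$, where it is better to transmit a stronger probe in a fraction of the dwells. Knowing $\phi$ does not change the limit.

The SNR required for a given $P_D$ is therefore a staircase in $\ln(K/\alpha)/\ln\Lambda$. For $P_D=0.9$ its first three steps are $E=2.30$, $3.89$ and $5.32$. The first step agrees with the many-bin limit of the zero-brightness receiver of Ref. [14], which Eq. (4) now shows to be optimal there.

The higher steps describe standard radar tasks. A fixed window of delays and Doppler shifts contains a number of cells proportional to $M$. At fixed $\alpha$, Eq. (5) then holds with $k=2$ once $M\gg(N_B/\eta)^2$. Two echo photons are thus necessary and sufficient to fix both range and velocity, however fine the resolution. The entire plane of $K=M^2$ cells requires three, once $M\gg(N_B/\eta)^3$.

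We compare this with *storage-free* radars, in which the idler is absent or is measured without reference to the return. The probe may be nonclassical, and the return may be measured collectively. This class contains coherent-state radars, noise radars and the fully digital architecture of Ref. [5]. For every such radar and every $L>0$,

$$
P_D\le\frac{\alpha e^{L}}{K}+\overline F_L\!\left(\frac{E}{1-t}\right),\qquad
F_L(x)=\Phi\!\left(\frac{x-L}{\sqrt{2x}}\right)-e^{L}\,\Phi\!\left(-\frac{x+L}{\sqrt{2x}}\right), \tag{7}
$$

where $\Phi$ is the standard normal distribution function. For coherent states and their mixtures, Eq. (7) holds even if $\phi$ is known, so it also covers the homodyne benchmark. At fixed $P_D>0$, with $K/\alpha\to\infty$ and $t\to0$, it implies

$$
E\ge(1-o(1))\,P_D\,\ln\frac K\alpha. \tag{8}
$$

On each step of the staircase the SNR needed by QI is constant, while Eq. (8) diverges. The energy advantage is therefore unbounded. This is consistent with Ref. [4], which concerns two hypotheses with equally weighted errors.

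The bounds are also informative at finite size. Take the background $N_B=672$ of Ref. [5], with $\eta=10^{-2}$, $M=10^9$, $K=10^4$ delay cells, $\alpha=10^{-6}$ and an ideal memory. Direct evaluation of the formulas gives the following SNRs for $P_D=0.9$.

| Scheme | SNR | Gain over every storage-free radar |
|---|---|---|
| Any storage-free radar, Eq. (7) | $E>29$ necessary | – |
| Phase-mask receiver, Eq. (3) | $E=6.85$ sufficient | more than 6.2 dB |
| Sequential receiver, Eq. (3) | $E=5.4$ sufficient | more than 7.2 dB |
| Any probe and receiver, Eq. (4) | $E>4.9$ necessary | – |

The sequential receiver is thus within 0.5 dB of the quantum optimum in this example.

Idler loss was a main reason for the fully digital approach of Ref. [5], and it is less damaging in a search. For any fixed $\tau>0$ and $\nu_0=0$, Eq. (3) gives $P_D\ge G_k(\mu\tau E)-o(1)$ under condition (5). Loss raises the required SNR by the constant factor $1/\tau$, so the advantage still diverges. Thermal noise in the memory matters more. A fixed $\nu_0>0$ forces $k$ to grow as $\ln(K/\alpha)/\ln(1/\nu_0)$, and the gain guaranteed by Eq. (3) then saturates.

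## Conclusion

We have found the optimal performance of QI for detecting and locating a target in bright noise. A digitized return combined with threshold photon detection of the idler attains it. For range search, heterodyne detection and idler photon counting, the two detectors considered in Ref. [5], give an unbounded advantage over every storage-free radar once they are linked by a programmable phase mask.

The price is a cold memory that holds the idler until the record is complete, and Eq. (8) shows that some storage is unavoidable. Our model assumes one target on a grid of cells and no feedback to the transmitter during the dwell. Three questions remain open: the exact crossover when $K/\alpha$ is comparable to a power of $\Lambda$, the optimum with an imperfect memory, and the extension to targets between grid points.

---

# Supplementary Information

Throughout, a standard complex Gaussian vector has independent circular entries with $\mathbb E|g_j|^2=1$. We write $\|X\|_q=(\mathbb E|X|^q)^{1/q}$ for a random variable $X$.

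## I. Gaussian fluctuations

We use the following form of the Gaussian isoperimetric inequality [19]. If a real function of a standard real Gaussian vector is $\lambda$-Lipschitz, then it has the same law as $h(Z)$, where $Z$ is a standard normal variable and $h$ is nondecreasing and $\lambda$-Lipschitz.

Suppose such a function has zero mean, and let $Z'$ be an independent copy of $Z$. By Jensen's inequality, its $2k$-norm is at most

$$
\|h(Z)-h(Z')\|_{2k}\le\lambda\sqrt2\,\|Z\|_{2k}\le2\lambda\sqrt k,
$$

since $\mathbb EZ^{2k}=(2k-1)!!\le(2k)^k$.

Now let $\mathcal F$ be a complex function of a standard complex Gaussian vector $g$, with zero mean and Lipschitz constant at most 3. Its real and imaginary parts have $\lambda\le3/\sqrt2$ in standard real coordinates. Adding their squared norms gives

$$
\|\mathcal F\|_{2k}\le6\sqrt k. \tag{S1}
$$

## II. Measurement chain: conditional idler state

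Under $H_d$, the modes $W_d^\dagger\hat{\mathbf a}_R$ are the outputs of $M$ identical thermal-loss channels. Each heterodyne outcome has variance $V=N_B+1+\eta N_S$ and correlation $e^{i\phi}\sqrt{\eta N_S(N_S+1)}$ with its idler. Hence $g=W_d^\dagger y/\sqrt V$ is a standard complex Gaussian vector.

Gaussian conditioning [9], followed by the memory, leaves the idler in a thermal state of occupation $\nu'$ per mode, displaced by $\sigma e^{i\phi}g^*$. The parameters are

$$
\sigma^2=\frac{\tau\eta N_S(N_S+1)}{V},\qquad
\nu'=\tau\nu+\nu_0,\qquad
\nu=\frac{N_S(N_B+1-\eta)}{V}.
$$

We have $\nu\le N_S\le1$, $1+\nu=(N_B+1)(N_S+1)/V$ and $1+\nu'\le(1+\nu)(1+\nu_0)$. Therefore

$$
\nu'\le n_I,\qquad \sigma^2\le2t\,n_I,\qquad \frac{M\sigma^2}{1+\nu'}\ge E_I. \tag{S2}
$$

Under $H_0$ the idler is independent of $y$ and thermal with occupation $n_I$. A single mode then holds at least $k$ photons with probability $[n_I/(1+n_I)]^k\le n_I^k$.

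We need two facts about the photon number $n$ of a thermal mode of occupation $\nu'$ displaced by $\beta$.

First, this state is the output of a quantum-limited amplifier of gain $1+\nu'$ fed with the coherent state $\beta/\sqrt{1+\nu'}$. Such an amplifier never lowers the photon number, so

$$
\Pr(n\ge k)\ge G_k\!\left(\frac{|\beta|^2}{1+\nu'}\right). \tag{S3}
$$

Second, its $P$-function is the law of $\beta+\xi$, where $\xi$ is complex Gaussian with $\mathbb E|\xi|^{2k}=k!\,\nu'^k$. Thus

$$
\Pr(n\ge k)\le\mathbb E\binom nk=\frac{\mathbb E|\beta+\xi|^{2k}}{k!}.
$$

Suppose that $\beta=\sigma e^{i\phi}\mathcal F(g)$, with $\mathcal F$ as in Eq. (S1). Average over $g$ and use Minkowski's inequality, $k!\ge(k/e)^k$, Eq. (S2) and $6\sqrt{2e}<14$. This gives

$$
\Pr(n\ge k)\le\left(\sqrt{\nu'}+6\sqrt e\,\sigma\right)^{2k}\le f. \tag{S4}
$$

## III. Digitally controlled receivers: sequential test and phase mask

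We first treat the sequential receiver. Under $H_d$ the mode $\hat c_d$ has amplitude $\sigma e^{i\phi}|g|$. The function $G_k$ is nondecreasing and 1-Lipschitz, and $\mathbb E\big||g|^2/M-1\big|\le M^{-1/2}$. By Eqs. (S2) and (S3), this mode holds at least $k$ photons with probability

$$
p\ge G_k(E_I)-E_I/\sqrt M.
$$

For $d'\ne d$, the amplitude of $\hat c_{d'}$ is $\sigma e^{i\phi}\mathcal F(g)$, where $\mathcal F$ depends on the geometry.

- For overlapping echoes, $\mathcal F=g^\dagger Xg/|g|$ with $X=W_{d'}^\dagger W_d$. Its mean vanishes because ${\rm Tr}X=0$ and $g$ is isotropic. Differentiating the numerator contributes at most $2|\delta g|$, and differentiating the denominator at most $|\delta g|$. So $\mathcal F$ is 3-Lipschitz.
- For separated echoes, $\mathcal F=g^\dagger u$, where the unit vector $u$ is independent of $g$. Given $u$, it has zero mean and is 1-Lipschitz.

Equation (S4) therefore applies to every wrong cell.

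The tests do not commute, so we must bound their disturbance. Let $\hat\Pi_d$ project onto at least $k$ photons in $\hat c_d$, and put $\hat Q_d=1-\hat\Pi_d$. Let $\Psi$ purify the idler state, and include the average over $y$ in all squared norms. For any vector $\Psi'$,

$$
\Psi-\hat Q_l\Psi'=\hat\Pi_l\Psi+\hat Q_l(\Psi-\Psi'),
$$

and the two terms on the right are orthogonal. Induction gives Sen's inequality [20],

$$
\|\Psi-\hat Q_{d-1}\cdots\hat Q_1\Psi\|^2\le\sum_{l<d}\|\hat\Pi_l\Psi\|^2\le Kf.
$$

The probability of reporting cell $d$ is then

$$
\|\hat\Pi_d\hat Q_{d-1}\cdots\hat Q_1\Psi\|^2\ge\left(\sqrt p-\sqrt{Kf}\right)_+^2\ge p-2\sqrt{Kf}.
$$

Under $H_0$ the idler state $\rho_0$ is a function of the total photon number, so it commutes with every $\hat\Pi_l$. With $\hat Q=\hat Q_{d-1}\cdots\hat Q_1$, we have $\hat Q\rho_0\hat Q^\dagger=\rho_0^{1/2}\hat Q\hat Q^\dagger\rho_0^{1/2}\le\rho_0$. Each cell is therefore reported with probability at most ${\rm Tr}\,\hat\Pi_d\rho_0\le n_I^k$. This proves Eq. (3) with $\mu=1$.

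For the phase mask we work in the frequency basis, where $W_d={\rm diag}(\omega^{jd})$ and $\omega=e^{2\pi i/M}$. Then $y_j=\sqrt V\omega^{jd}g_j$, and after the mask idler mode $j$ has amplitude $\sigma e^{i\phi}|g_j|\omega^{jd}$. Time bin $d'$ has amplitude

$$
\beta_{d'}=\sigma e^{i\phi}\,\frac1{\sqrt M}\sum_{j=1}^{M}|g_j|\,\omega^{j(d-d')}.
$$

For $d'\ne d$, the function multiplying $\sigma e^{i\phi}$ has zero mean and is 1-Lipschitz, so Eq. (S4) applies.

For $d'=d$ we have $|\beta_d|^2=M\sigma^2m^2$, with $m=M^{-1}\sum_j|g_j|$. This average has mean $\sqrt\pi/2$ and variance $(1-\pi/4)/M$, and $\|m\|_2\le1$. The Cauchy–Schwarz inequality gives

$$
\mathbb E\left|m^2-\frac\pi4\right|\le\sqrt{\frac{1-\pi/4}{M}}\left(1+\frac{\sqrt\pi}{2}\right)\le\frac1{\sqrt M}.
$$

The correct bin thus reaches threshold with probability at least $G_k(\pi E_I/4)-E_I/\sqrt M$. The bins are measured simultaneously, so the ordinary union bound applies. Wrong bins cost at most $\min(1,Kf)\le2\sqrt{Kf}$, and $P_F\le Kn_I^k$. This proves Eq. (3) with $\mu=\pi/4$.

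## IV. Signal path: reduction to a classical record

Both upper bounds use a measure-and-prepare form of the channel. Let $\hat n$ be the total signal photon number, and let $z$ be a standard complex Gaussian vector with one entry per return mode. Define

$$
\hat A_{d,\phi}(z)=(1-t)^{\hat n/2}\exp\!\left(\sqrt t\,e^{i\phi}z^\dagger W_d\hat{\mathbf a}_S\right). \tag{S5}
$$

Relative to the Gaussian measure, these are the Kraus operators for tapping a fraction $t$ of the signal and heterodyning it. On a coherent input $\gamma$,

$$
\|\hat A_{d,\phi}(z)|\gamma\rangle\|^2=\exp\!\left(2\sqrt t\,{\rm Re}\,[e^{i\phi}z^\dagger W_d\gamma]-t|\gamma|^2\right),
$$

so the outcome $z$ is Gaussian with mean $\sqrt t\,e^{i\phi}W_d\gamma$ and unit variance.

Preparing the coherent state $\sqrt{N_B}\,z$ then gives thermal noise $N_B$ displaced by $\sqrt\eta\,e^{i\phi}W_d\gamma$. This is the action of Eq. (1). A channel is determined by its action on coherent states, so the two channels are equal. Under $H_0$ the same preparation is applied to a standard Gaussian $z$ that is independent of the probe.

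We may take the probe to be a pure state $\psi$, by giving any purifying system to the receiver. Every receiver then induces idler operators $\hat T_d(z)\ge0$ with $\sum_d\hat T_d(z)\le1$, and

$$
P_F=\sum_d\mathbb E_z\langle\psi|\hat T_d|\psi\rangle,\qquad
\Pr(d\,|H_d,\phi)=\mathbb E_z\|\hat T_d^{1/2}\hat A_{d,\phi}\psi\|^2. \tag{S6}
$$

The operators $\hat T_d$ and $\hat A_{d,\phi}$ act on different systems and commute. We bound $P_D$ by its average over $d$ and $\phi$. Each cell is compared with $H_0$, as in the meta-converse of channel coding [21].

## V. Arbitrary probes and receivers: counting echo photons

Fix $d$. The vector $w=W_d^\dagger z$ is a standard Gaussian in $\mathbb C^M$. Define the signal mode $\hat b=w^\dagger\hat{\mathbf a}_S/|w|$ and expand

$$
\hat A_{d,\phi}=\sum_{j\ge0}e^{ij\phi}\hat A_j,\qquad
\hat A_j=\frac{(\sqrt t\,|w|)^j}{j!}(1-t)^{\hat n/2}\,\hat b^{\,j}.
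$$

We call $j$ the number of echo photons. By Parseval's identity, the phase average of the second expression in Eq. (S6) is

$$
\sum_j\mathbb E\|\hat T_d^{1/2}\hat A_j\psi\|^2. \tag{S7}
$$

The Gaussian moment formula gives

$$
\mathbb E\,(\hat{\mathbf a}_S^\dagger w)^j(w^\dagger\hat{\mathbf a}_S)^j=j!\,\hat n(\hat n-1)\cdots(\hat n-j+1).
$$

If $p_n$ is the photon-number distribution of the signal, it follows that

$$
q_j:=\mathbb E\|\hat A_j\psi\|^2=\sum_np_n\binom njt^j(1-t)^{n-j}. \tag{S8}
$$

Moreover, $\|\hat A_j\psi\|^2$ equals $|w|^{2j}$ times a function of $w/|w|$. When the Gaussian measure is weighted by $\|\hat A_j\psi\|^2/q_j$, the variable $|w|^2$ therefore has a Gamma law of shape $M+j$.

*Terms with $j\ge k$.* We bound these using $\hat T_d\le1$. The total variation distance between a binomial law with parameters $(n,t)$ and a Poisson law of mean $nt$ is at most $t$ [22]. Jensen's inequality and the monotonicity of $\overline G_k$ give

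$$
\sum_{j\ge k}q_j\le\sum_np_nG_k(tn)+t\le\overline G_k(E)+t. \tag{S9}
$$

*Terms with $j<k$.* Let $\hat P_0$ project mode $\hat b$ onto its vacuum. Let $\chi$ be the indicator of the event $t|w|^2\le\widetilde\Lambda$, and put $\hat P=\chi\hat P_0$. Then

$$
\|\hat T_d^{1/2}\hat A_j\psi\|^2\le2\|\hat P\hat A_j\|^2\langle\psi|\hat T_d|\psi\rangle+2\|(1-\hat P)\hat A_j\psi\|^2. \tag{S10}
$$

The projector $\hat P_0$ commutes with $\hat n$, and $\hat P_0\hat b^j\hat b^{\dagger j}\hat P_0=j!\,\hat P_0$. Hence

$$
\|\hat P\hat A_j\|^2\le\widetilde\Lambda^{\,j}/j!.
$$

After averaging over $z$ and $d$, the first term of Eq. (S10) is at most $2(\alpha/K)\widetilde\Lambda^{\,j}/j!$, by the false-alarm constraint.

For the second term we use $1-\hat P\le\hat b^\dagger\hat b+(1-\chi)$ and the identity

$$
\hat b\,\hat A_j=\frac{(j+1)\sqrt{1-t}}{\sqrt t\,|w|}\,\hat A_{j+1}.
$$

A Gamma variable of shape $M+j+1$ has inverse mean $1/(M+j)$, so

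$$
\mathbb E\|\hat b\hat A_j\psi\|^2\le\frac{(j+1)^2q_{j+1}}{t(M+j)}\le\frac{k^2q_{j+1}}{\Lambda}.
$$

A Gamma variable of shape $M+j$ has mean and variance at most $M+k$. Chebyshev's inequality then gives

$$
\mathbb E\,(1-\chi)\|\hat A_j\psi\|^2\le q_jM^{-1/3}.
$$

Summing over $j<k$, using $\sum_jq_j=1$, and adding Eq. (S9) proves Eq. (4).

*The limit.* Under the assumptions of Eq. (6), we have $t\to0$, $\Lambda\to\infty$, $M\to\infty$ and $\widetilde\Lambda/\Lambda\to1$. The left condition in Eq. (5) makes the sum in Eq. (4) vanish, so $\limsup P_D^{\rm opt}\le\overline G_k(E)$.

For an ideal memory, $n_I=E/\Lambda$ and $E_I\to E$. The right condition in Eq. (5) gives $Kn_I^k/\alpha\to0$ and $Kf\to0$. By Eq. (3), the sequential receiver eventually meets the false-alarm constraint and attains $G_k(E)$ in the limit.

Finally, $G_k$ is convex up to $k-1$ and concave afterwards. Thus $\overline G_k$ is linear up to a tangent point $E_k$ and equals $G_k$ beyond it, with $E_1=0$. For $E<E_k$, we transmit at SNR $E_k$ with probability $E/E_k$, and otherwise report no target. This attains $\overline G_k(E)$ and proves Eq. (6).

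If $\phi$ is known, Eq. (S7) is unavailable. However, the vectors $\hat A_j\psi$ are still orthogonal on average, because the law of $z$ is phase invariant. Let $\epsilon_j$ be the averaged bound obtained above for a term with $j<k$. The triangle inequality gives

$$
\sqrt{P_D}\le\Big(\sum_{j\ge k}q_j\Big)^{1/2}+\sum_{j<k}\sqrt{\epsilon_j}.
$$

Each $\epsilon_j$ tends to zero, so the limit is unchanged.

## VI. Storage-free illumination: classical and nonclassical probes

An idler measurement that does not depend on the return can be performed before transmission. It prepares a signal state with a classical label, whose probability is the same under all hypotheses. Averaging over $\phi$ removes coherences between different total photon numbers. The probe is therefore equivalent to a mixture of pure signal states $\psi_u$ with definite photon numbers $n_u$, whose mean is at most $N$. Revealing $u$ to the receiver can only help it.

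For given $u$ and $d$, the likelihood ratio of the record is $\ell(z)=\|\hat A\psi_u\|^2$, with $\hat A=\hat A_{d,0}$. It is smooth and strictly positive, because the $n_u$-photon component of $\hat A\psi_u$ is $(1-t)^{n_u/2}\psi_u$. From Eq. (S5),

$$
\frac{\partial\hat A}{\partial w_j^*}=\sqrt{\frac t{1-t}}\;\hat a_{S,j}\hat A,\qquad
\frac{\partial\ln\ell}{\partial w_j^*}=\sqrt{\frac t{1-t}}\;\langle\hat a_{S,j}\rangle .
$$

The expectation is taken in the normalized state $\hat A\psi_u/\sqrt\ell$, which has at most $n_u$ photons. Hence $\sum_j|\langle\hat a_{S,j}\rangle|^2\le n_u$. In standard real coordinates, $\ln\ell$ is therefore $\lambda$-Lipschitz with

$$
\lambda^2=\frac{2tn_u}{1-t}.
$$

By Section I, under $H_0$ the variable $\ln\ell$ has the law of $h(Z)$, with $h$ nondecreasing and $\lambda$-Lipschitz. Let $\varphi$ be the standard normal density. Both $e^{h(s)}\varphi(s)$ and $\varphi(s-\lambda)$ are probability densities, and their ratio $e^{h(s)-\lambda s+\lambda^2/2}$ is nonincreasing. They cross once, so for every $r$,

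$$
\int_r^\infty e^{h(s)}\varphi(s)\,ds\le\Phi(\lambda-r).
$$

For any test $0\le T(z)\le1$, it follows that

$$
\mathbb E[T\ell]-e^L\,\mathbb E[T]\le\mathbb E(\ell-e^L)_+
\le\sup_r\big[\Phi(\lambda-r)-e^L\Phi(-r)\big]=F_L(\lambda^2/2). \tag{S11}
$$

For $\lambda>0$ the supremum is reached at $r=\lambda/2+L/\lambda$, and we set $F_L(0)=0$. Now average Eq. (S11) over $u$ and $d$. The false-alarm terms sum to at most $\alpha e^L/K$, and Jensen's inequality gives Eq. (7).

For a coherent probe $\gamma$ with known phase, $\ln\ell$ is linear in $z$, with $\lambda^2=2t|\gamma|^2$. The same argument then applies without phase averaging.

To obtain Eq. (8), take $L\ge64$. For $x\ge L-L^{2/3}$ we use $F_L(x)\le1$. For smaller $x$, the bound $\Phi(-v)\le2/v^2$ gives $F_L(x)\le4x/L^{4/3}\le x/L$. In both cases $F_L(x)\le x/(L-L^{2/3})$, and this linear function also bounds $\overline F_L$. Choosing $L=\ln(K/\alpha)-\ln\ln(K/\alpha)$ makes the first term of Eq. (7) vanish and proves Eq. (8).

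## VII. Evaluation of the example

For the parameters of the table, $t=1.488\times10^{-5}$, $\Lambda=1.488\times10^4$ and $K/\alpha=10^{10}$. We take $k=3$.

*Sequential receiver.* At $E=5.4$, Eq. (3) gives $P_F\le4.8\times10^{-7}$. The leading term is $G_3(5.392)=0.9047$, and the two corrections total less than $0.002$.

*Phase mask.* At $E=6.85$, Eq. (3) gives $P_F\le9.8\times10^{-7}$. The leading term is $G_3(5.372)=0.9034$, and the corrections total less than $0.003$.

*Arbitrary schemes.* The corrections in Eq. (4) total less than $0.026$. Since $E_3\approx3.4$, we have $\overline G_3(4.9)=G_3(4.9)=0.867$. Hence $P_D<0.9$ for $E\le4.9$.

*Storage-free schemes.* Take $L=19.4$, so that $\alpha e^L/K<0.027$. The derivative

$$
F_L'(x)=\frac{1}{\sqrt{2x}}\,\varphi\!\left(\frac{x-L}{\sqrt{2x}}\right)
$$

has a single maximum, located below $L$, so $F_L$ is convex and then concave. At $x=29/(1-t)$ we have $F_L=0.869$ and $F_L'=0.024$. The tangent there has a positive intercept and therefore lies above $F_L$ everywhere. Thus $\overline F_L=F_L$ at this point, and $P_D<0.9$ for $E\le29$.
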